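\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=30truemm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Local newforms via Godement--Jacquet integrals]
{Local newforms for the general linear groups\\ via Godement--Jacquet integrals}
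\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atobe--Kondo--Yasuda \cite{AKY} proved that every irreducible representation of a $p$-adic general linear group has a local newform, unique up to a scalar. We give a short proof of their theorem, which treats all representations at once and does not assume the generic case. The main point is that every minimal level of a representation has size equal to its conductor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Local newforms were introduced by Casselman \cite{C} for $\GL_2$, and by Jacquet--Piatetski-Shapiro--Shalika \cite{JPSS} for generic representations of $\GL_n$. The proof in \cite{JPSS} was corrected by Jacquet \cite{J}, and Matringe \cite{Mat} found a different one by restricting to the mirabolic subgroup. Kondo--Yasuda \cite{KY} treated a larger class of representations, which they called mirahoric.

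Arbitrary irreducible representations were handled by Atobe--Kondo--Yasuda \cite{AKY}. Their proof, the only one known to us, uses a Mackey decomposition to separate two cases.
\begin{itemize}
\item Unipotent representations are treated by cancellations in the determinantal formula for ladder representations, together with the Knight--Zelevinsky formula for the Zelevinsky dual.
\item Representations with trivial $L$-factor are reduced to Speh representations. For these, a new theory of Rankin--Selberg integrals is developed and combined with \cite{JPSS}.
\end{itemize}
In this paper, we replace all of this by a single induction on $n$.

\subsection{Main results}
Let $F$ be a non-archimedean local field, $\oo$ its ring of integers, $\pp=\varpi\oo$ the maximal ideal, and $q=\#(\oo/\pp)$. Let $\psi$ be a character of $F$ that is trivial on $\oo$ and non-trivial on $\pp^{-1}$. Put $G_n=\GL_n(F)$, $K_n=\GL_n(\oo)$ and $\N=\{0,1,2,\dots\}$. For $\lambda\in\N^n$, put $|\lambda|=\lambda_1+\dots+\lambda_n$ and
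\[
\K_{n,\lambda}=\{(k_{i,j})\in K_n \mid k_{i,j}\equiv\delta_{i,j}\bmod\pp^{\lambda_i}\text{ for all }i,j\}.
\]
The non-decreasing tuples form a subset $\Lambda_n\subset\N^n$. The symbol $<$ between tuples refers to the lexicographic order.

Let $\pi$ be an irreducible smooth complex representation of $G_n$. Its \emph{conductor} $c_\pi$ is defined in terms of the Godement--Jacquet $\ep$-factor by $\ep(s,\pi,\psi)=\ep(0,\pi,\psi)q^{-c_\pi s}$. As in \cite{AKY}, we write $\pi^{(j)}$ for the result of taking the highest Bernstein--Zelevinsky derivative $j$ times. It is irreducible. For $j\geq n$ it is understood to be the trivial representation of $G_0$, whose conductor is $0$. Define $\lambda_\pi\in\Z^n$ by
\[
(\lambda_\pi)_k=c_{\pi^{(n-k)}}-c_{\pi^{(n-k+1)}}\qquad(1\leq k\leq n).
\]

\begin{thm}[{\cite[Theorem 1.1]{AKY}}]\label{main}
For every irreducible representation $\pi$ of $G_n$, the tuple $\lambda_\pi$ lies in $\Lambda_n$, and the following hold for $\lambda\in\Lambda_n$.
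\begin{enumerate}
\item The space $\pi^{\K_{n,\lambda}}$ is one-dimensional if $\lambda=\lambda_\pi$, and is zero if $\lambda<\lambda_\pi$.
\item The space $\pi^{\K_{n,\lambda}}$ is zero if $|\lambda|<|\lambda_\pi|$.
\end{enumerate}
\end{thm}

Call $\lambda\in\N^n$ a \emph{level} of $\pi$ if $\pi^{\K_{n,\lambda}}\neq0$, and a \emph{minimal level} if it is minimal among the levels for the componentwise order. Our proof has three steps.
\begin{description}
\item[Step 1] Every minimal level $\lambda$ satisfies $|\lambda|=c_\pi$, and certain Hecke operators act on $\pi^{\K_{n,\lambda}}$ by scalars.
\item[Step 2] Deleting an entry from a level of $\pi$ gives a tuple that bounds a level of $\pi^{(1)}$. Conversely, every level of $\pi^{(1)}$ extends to a level of $\pi$.
\item[Step 3] Over a minimal level of $\pi^{(1)}$, a Hecke eigenvector of $\pi$ has nonzero image in $\pi^{(1)}$.
\end{description}
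The first two steps give vanishing and existence, and the third gives uniqueness.

Apart from textbook facts, we use two classical results. One is the local theory of Godement--Jacquet (Theorem \ref{GJ}). The other is the Kirillov model in the degenerate form due to Zelevinsky (Theorem \ref{Kir}). Neither refers to compact open subgroups. No result of \cite{AKY} or \cite{JPSS} is used. The multisegment formula for $\lambda_\pi$ and the Rankin--Selberg theory in \cite{AKY} are separate results, which we neither need nor reprove.

\subsection{Minimal levels}
For Step 1, we apply the Godement--Jacquet functional equation to the characteristic function of a monoid $X_\lambda$ with unit group $\K_{n,\lambda}$. This test function is taken from \cite[Section 7.1]{AKY}, where it yields $|\lambda|\geq c_\pi$ for cuspidal $\pi$. The description of $\K_{n,\lambda}$ by finite $\oo$-modules also comes from \cite{AKY}.

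The new point is that, at a minimal level, this one function controls all the zeta integrals. Its normalized zeta operator is therefore invertible for every $s$, and the equality $|\lambda|=c_\pi$ follows by taking determinants. The spanning lemma behind this (Lemma \ref{span}) is modelled on the lattice arguments of Howe and Waldspurger in the theta correspondence; see \cite[Chapitre 5]{MVW}. Atobe \cite{A} used such arguments for newforms of unitary groups.

For generic representations, the relation between newforms and Godement--Jacquet factors is due to Kondo--Yasuda \cite{KY} and Humphries \cite{Hu}. There it is deduced from newform theory, whereas we argue in the opposite direction.

\subsection{Passage to the highest derivative}
Steps 2 and 3 take place on the mirabolic subgroup, as does Matringe's proof \cite{Mat} of the generic case. Step 2 is an application of the Iwasawa decomposition. Step 3 is a vector-valued variant of Shintani's recursion \cite{S}, which Miyauchi \cite{Mi} applied to generic newforms.

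\subsection{Organization}
Section \ref{s.state} states three theorems which together sharpen Theorem \ref{main}. Section \ref{s.mod} contains two elementary lemmas. Step 1 is carried out in Section \ref{s.GJ}, and Steps 2 and 3 in Section \ref{s.Kir}. The induction is completed in Section \ref{s.proof}.

\subsection*{Notation}
We write $\Irr(G_n)$ for the set of classes of irreducible smooth representations of $G_n$, and $\wt\pi$ for the contragredient of $\pi$. Vectors are columns. For $m\leq n$, we embed $\oo^m$ in $\oo^n$ by the first $m$ coordinates, and $G_m$ in $G_n$ as the upper left block. We put $\varpi^\lambda=\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n})$ and normalize the absolute value by $|\varpi|=q^{-1}$. The space of locally constant compactly supported functions on the matrix algebra $M_n(F)$ is denoted by $\Sch$, and the characteristic function of a set $X$ by $\one_X$.

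\section{Statements of the results}\label{s.state}
In this section, we introduce the Hecke operators and formulate what will be proven.

\subsection{Levels and Hecke operators}
For $\lambda\in\N^n$, let $f_\lambda\colon\oo^n\to Q_\lambda=\oo^n/\varpi^\lambda\oo^n$ be the quotient map, and put
\[
X_\lambda=\{x\in M_n(\oo)\mid f_\lambda x=f_\lambda\}=1+\varpi^\lambda M_n(\oo),
\qquad Y_\lambda=M_n(\oo)\varpi^{-\lambda}.
\]
Then $X_\lambda$ is a monoid and $\K_{n,\lambda}=X_\lambda\cap K_n$. We write $\mu\subset\lambda$ if $\mu_i\leq\lambda_i$ for all $i$.

Permuting the entries of $\lambda$ replaces $\K_{n,\lambda}$ by a conjugate. Hence whether $\lambda$ is a level of $\pi\in\Irr(G_n)$ depends only on the isomorphism class of $Q_\lambda$. The spaces $\pi^{\K_{n,\lambda}}$ and $\wt\pi^{\K_{n,\lambda}}$ are finite-dimensional and dual to each other, so $\pi$ and $\wt\pi$ have the same levels.

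\begin{defi}
For $i\geq0$, define an endomorphism $T_i$ of $\pi^{\K_{n,\lambda}}$ by $T_iv=\sum_x\pi(x)v$, where $x$ runs over the finite set
\[
\{x\in X_\lambda\mid\det x\in\varpi^i\oo^\times\}/\K_{n,\lambda}.
\]
\end{defi}
Note that $T_0$ is the identity.

\subsection{Three theorems}
Let $\pi\in\Irr(G_n)$.

\begin{thm}\label{minimal}
If $\lambda$ is a minimal level of $\pi$, then $|\lambda|=c_\pi$, and
\[
\sum_{i\geq0}q^{-i(s+\frac{n-1}{2})}T_i=L(s,\pi)\cdot\mathrm{id}
\]
on $\pi^{\K_{n,\lambda}}$. In particular, each $T_i$ is a scalar on this space.
\end{thm}

\begin{thm}\label{bound}
If $\lambda\in\Lambda_n$ is a level of $\pi$, then $\sum_{1\leq k\leq n-j}\lambda_k\geq c_{\pi^{(j)}}$ for all $j\geq0$.
\end{thm}

\begin{thm}\label{new}
We have $\lambda_\pi\in\Lambda_n$ and $\dim\pi^{\K_{n,\lambda_\pi}}=1$.
\end{thm}

The last two theorems imply Theorem \ref{main}. Indeed, $c_{\pi^{(j)}}$ is the sum of the first $n-j$ entries of $\lambda_\pi$. If $\lambda<\lambda_\pi$ or $|\lambda|<|\lambda_\pi|$, then some initial sum of $\lambda$ is smaller than the corresponding sum for $\lambda_\pi$, so $\lambda$ is not a level.

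\section{Two lemmas on $\oo$-modules}\label{s.mod}
This section involves no representation theory. The first lemma is standard (cf.\ \cite[Sections 4.2, 5.1]{AKY}).

\begin{lem}\label{mod}
Let $Q$ be a finite $\oo$-module, and let $f,f'\colon\oo^n\to Q$ be homomorphisms.
\begin{enumerate}
\item If $f$ and $f'$ have the same image, then $f'=fk$ for some $k\in K_n$.
\item If the image of $f$ is isomorphic to $Q_\mu$ with $\mu\in\N^n$, then $\{k\in K_n\mid fk=f\}$ is conjugate to $\K_{n,\mu}$.
\item If $\lambda,\mu\in\Lambda_n$ and $Q_\mu$ embeds in $Q_\lambda$, then $\mu\subset\lambda$. Consequently, for any $\lambda\in\N^n$, each proper submodule of $Q_\lambda$ is isomorphic to $Q_\mu$ for some $\mu\subsetneq\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a minimal system of generators of the common image in (1), and lift it through $f$ to $x_1,\dots,x_r\in\oo^n$. These vectors are linearly independent modulo $\pp$, so they extend to a basis $x_1,\dots,x_n$. By subtracting combinations of $x_1,\dots,x_r$, we can arrange that $f(x_j)=0$ for $j>r$. Construct a basis $x'_1,\dots,x'_n$ for $f'$ from the same generators, and define $k$ by $kx'_j=x_j$. This proves (1), and (2) follows by comparing $f$ with $f_\mu$.

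For (3), the number of entries of $\lambda$ exceeding $j$ is the dimension over $\oo/\pp$ of $\{x\in\pp^jQ_\lambda\mid\varpi x=0\}$. This dimension cannot increase when $Q_\lambda$ is replaced by a submodule.
\end{proof}

\begin{lem}\label{span}
Let $\lambda\in\N^n$. Every right $\K_{n,\lambda}$-invariant $\Phi\in\Sch$ is a linear combination of characteristic functions of sets $g(y+M_n(\oo))$ with $g\in G_n$ and $y\in Y_\lambda$.
\end{lem}
\begin{proof}
Choose $e\geq0$ such that $\Phi$ is supported on $\Omega=\varpi^{-e}M_n(\oo)$ and is invariant under translation by $\varpi^eM_n(\oo)$. For $x\in\Omega$, let $I(x)$ be the image of
\[
(x,f_\lambda)\colon\oo^n\longrightarrow(\varpi^{-e}\oo^n/\varpi^e\oo^n)\oplus Q_\lambda.
\]
If $I(x')=I(x)$, then Lemma \ref{mod} (1) gives $k\in K_n$ with $x'\equiv xk\bmod\varpi^eM_n(\oo)$ and $f_\lambda=f_\lambda k$. Thus $k\in\K_{n,\lambda}$, and $\Phi(x')=\Phi(x)$. So $\Phi(x)$ depends only on $I(x)$. By M\"obius inversion on the finite set of modules $I(x)$, ordered by inclusion, $\Phi$ is a linear combination of the characteristic functions of the sets
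\[
\Omega_x=\{x'\in\Omega\mid I(x')\subset I(x)\}\qquad(x\in\Omega).
\]

Fix $x$. The module $\{\eta\in\varpi^{-e}\oo^n\mid(\eta,0)\in I(x)\}$ contains $\varpi^e\oo^n$, so it equals $g\oo^n$ for some $g\in G_n$. For $x'\in\Omega$ and $\xi\in\oo^n$, we have $(x'\xi,f_\lambda\xi)\in I(x)$ if and only if $(x'-x)\xi\in g\oo^n$. Therefore
\[
\Omega_x=x+gM_n(\oo)=g(g^{-1}x+M_n(\oo)).
\]
Finally, $x$ maps $\ker f_\lambda=\varpi^\lambda\oo^n$ into $g\oo^n$, which means that $g^{-1}x\in Y_\lambda$.
\end{proof}

\section{Godement--Jacquet integrals at a minimal level}\label{s.GJ}
In this section, we prove Theorem \ref{minimal}. Let $\pi\in\Irr(G_n)$ with $n\geq1$, the case $n=0$ being trivial.

\subsection{The zeta operators}
For $\Phi\in\Sch$, let $\wh\Phi(y)=\int_{M_n(F)}\Phi(x)\psi(\tr xy)\,dx$ be its Fourier transform for the self-dual measure, and put
\[
Z_\pi(\Phi,s)=L(s,\pi)^{-1}\int_{G_n}\Phi(g)|\det g|^{s+\frac{n-1}{2}}\pi(g)\,dg.
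\]
Since $\Phi$ is bi-invariant under some compact open subgroup $K'$, this operator is the projection onto $\pi^{K'}$ followed by an endomorphism of that finite-dimensional space.

\begin{thm}[{\cite[Theorem 3.3]{GJ}}]\label{GJ}
The function $L(s,\pi)^{-1}$ is a polynomial in $q^{-s}$ with constant term $1$. For $\Phi\in\Sch$, $v\in\pi$ and $\wt v\in\wt\pi$, the integral $\langle Z_\pi(\Phi,s)v,\wt v\rangle$ converges absolutely for $\mathrm{Re}(s)\gg0$ to an element of $\C[q^{-s},q^s]$, and these elements generate the unit ideal. Moreover,
\[
\langle v,Z_{\wt\pi}(\wh\Phi,1-s)\wt v\rangle=\ep(s,\pi,\psi)\langle Z_\pi(\Phi,s)v,\wt v\rangle,
\]
where $\ep(s,\pi,\psi)$ is a unit of $\C[q^{-s},q^s]$.
\end{thm}

In particular, $Z_\pi(\Phi,s)$ is defined for every $s\in\C$. For a compact open set $X\subset M_n(F)$ and $g,g'\in G_n$, a change of variables gives
\begin{equation}\label{equiv}
Z_\pi(\one_{gXg'},s)=|\det gg'|^{s+\frac{n-1}{2}}\pi(g)Z_\pi(\one_X,s)\pi(g').
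\end{equation}
So, for fixed $s$, the common kernel of all the $Z_\pi(\Phi,s)$ is $G_n$-stable. It is a proper subspace by the statement on the unit ideal. As $\pi$ is irreducible, we obtain
\begin{equation}\label{kernel}
\bigcap_{\Phi\in\Sch}\ker Z_\pi(\Phi,s)=0\qquad\text{for every }s\in\C.
\end{equation}

\begin{lem}\label{dich}
Let $\lambda$ be a minimal level of $\pi$, and let $y\in Y_\lambda$. Then either $y+M_n(\oo)=k\varpi^{-\lambda}X_\lambda$ for some $k\in K_n$, or $Z_\pi(\one_{y+M_n(\oo)},s)=0$ for all $s$.
\end{lem}
\begin{proof}
Note that $\varpi^{-\mu}X_\mu=\varpi^{-\mu}+M_n(\oo)$ for any $\mu\in\N^n$. The transpose of $y$ induces a map
\[
\oo^n\to\varpi^{-\lambda}\oo^n/\oo^n\cong Q_\lambda.
\]
If it is surjective, then Lemma \ref{mod} (1) gives ${}^ty\in\varpi^{-\lambda}K_n+M_n(\oo)$, and we are in the first case.

Otherwise its image is isomorphic to $Q_\mu$ for some $\mu\subsetneq\lambda$. By the theory of elementary divisors, $y+M_n(\oo)=k\varpi^{-\mu}X_\mu k'$ with $k,k'\in K_n$. The operator $Z_\pi(\one_{X_\mu},s)$ takes values in $\pi^{\K_{n,\mu}}$, which is zero by the minimality of $\lambda$. By \eqref{equiv}, we are in the second case.
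\end{proof}

\subsection{Proof of Theorem \ref{minimal}}
\begin{proof}[Proof of Theorem \ref{minimal}]
Put $E=\pi^{\K_{n,\lambda}}$, $\wt E=\wt\pi^{\K_{n,\lambda}}$, $\Phi_\lambda=\one_{X_\lambda}$ and $z=q^{-s}$. Normalize $dg$ so that $\K_{n,\lambda}$ has volume $1$. The restriction of $Z_\pi(\Phi_\lambda,s)$ to $E$ is
\[
A(z)=L(s,\pi)^{-1}\sum_{i\geq0}q^{-i\frac{n-1}{2}}z^iT_i.
\]
It is both a power series and a Laurent polynomial in $z$. Hence it is a polynomial, and $A(0)=\mathrm{id}$.

We claim that $\det A(z)=1$. Suppose that $A(q^{-s})v=0$ for some $s\in\C$ and $v\in E$. By Lemmas \ref{span}, \ref{dich} and \eqref{equiv}, we have $Z_\pi(\Phi,s)v=0$ for every right $\K_{n,\lambda}$-invariant $\Phi\in\Sch$. The same then holds for every $\Phi\in\Sch$, because averaging $\Phi$ on the right over $\K_{n,\lambda}$ does not change $Z_\pi(\Phi,s)v$. So $v=0$ by \eqref{kernel}. Thus the polynomial $\det A(z)$ has no root in $\C^\times$ and takes the value $1$ at $0$, which proves the claim.

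Since $\lambda$ is also a minimal level of $\wt\pi$, the analogous polynomial $\wt A(z)$, with coefficients in $\mathrm{End}(\wt E)$, has determinant $1$ as well.

Next, from $X_\lambda=1+\varpi^\lambda M_n(\oo)$ we find
\[
\wh\Phi_\lambda(y)=\vol(X_\lambda)\,\psi(\tr y)\,\one_{Y_\lambda}(y).
\]
This is a linear combination of the functions $\one_{y+M_n(\oo)}$ with $y\in Y_\lambda$. Apply Lemma \ref{dich} and \eqref{equiv} to $\wt\pi$. As $|\det k\varpi^{-\lambda}|=q^{|\lambda|}$, we get
\[
Z_{\wt\pi}(\wh\Phi_\lambda,1-s)=z^{|\lambda|}\,\Gamma_0\,Z_{\wt\pi}(\Phi_\lambda,1-s),
\]
where $\Gamma_0$ is a linear combination of operators $\wt\pi(k\varpi^{-\lambda})$ with coefficients independent of $s$. Let $\Gamma\in\mathrm{End}(\wt E)$ be $\Gamma_0|_{\wt E}$ followed by averaging over $\K_{n,\lambda}$. The functional equation on $E\times\wt E$ now reads
\[
z^{|\lambda|}\,\Gamma\,\wt A(q^{-1}z^{-1})=\ep(0,\pi,\psi)\,z^{c_\pi}\,{}^tA(z).
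\]
Taking determinants shows that $z^{(|\lambda|-c_\pi)\dim E}$ is constant, so $|\lambda|=c_\pi$. The same identity then shows that the polynomial $A(z)$ is also a polynomial in $z^{-1}$. Hence $A(z)=A(0)=\mathrm{id}$.
\end{proof}

Every level contains a minimal one. Therefore
\begin{equation}\label{size}
|\lambda|\geq c_\pi\qquad\text{for every level }\lambda\text{ of }\pi.
\end{equation}

\section{Fixed vectors in the degenerate Kirillov model}\label{s.Kir}
In this section, we compare the fixed vectors of $\pi\in\Irr(G_n)$, $n\geq1$, with those of its highest derivative $\sigma=\pi^{(1)}$.

\subsection{The model}
Let $P\subset G_n$ be the group of matrices with last row $(0,\dots,0,1)$. For $1\leq h\leq n$ and $m=n-h$, consider its subgroup
\[
R=\left\{\begin{pmatrix}g&b\\0&u\end{pmatrix}\;\middle|\;
g\in G_m,\ u\in G_h\text{ upper triangular unipotent}\right\}.
\]
Let $U\subset R$ be the subgroup on which $g=1$, equipped with the character $\psi_U=\psi(u_{1,2}+\dots+u_{h-1,h})$. From now on, $h$ is the largest integer for which the space of twisted coinvariants $\pi_{U,\psi_U}$ is nonzero. Let $\tau$ be the natural representation of $R$ on this space. By definition, $U$ acts through $\psi_U$, and $\tau|_{G_m}=\sigma\otimes|\det|^{h/2}$.

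Let $\ell\colon\pi\to\tau$ be the quotient map, and put $W_v(x)=\ell(\pi(x)v)$ for $v\in\pi$ and $x\in G_n$. Then $W_v(rx)=\tau(r)W_v(x)$ for $r\in R$.

\begin{thm}[Bernstein--Zelevinsky, Zelevinsky]\label{Kir}
The representation $\sigma$ is irreducible. The map $v\mapsto W_v|_P$ is injective. Its image contains every smooth function $W\colon P\to\tau$ that satisfies $W(rp)=\tau(r)W(p)$ and is compactly supported modulo $R$.
\end{thm}

The first assertion is \cite[8.1]{Z}. The second is the existence of the degenerate Kirillov model. Equivalently, irreducible representations are homogeneous: $\ell$ kills no nonzero $P$-stable subspace \cite[\S5, 6.8, 8.2]{Z}. The functions in the third assertion form the bottom step of the Bernstein--Zelevinsky filtration \cite[3.2, 3.5]{BZ}.

For $\nu\in\Z^{h-1}$, put $t_\nu=\diag(1_m,\varpi^{\nu_1},\dots,\varpi^{\nu_{h-1}},1)$, $|\nu|=\sum_j\nu_j$ and $\nu_h=0$. The $t_\nu$ normalize $R$, so $B=\bigcup_\nu Rt_\nu$ is a group. The Iwasawa decomposition of $G_{n-1}$ gives $P=BK_{n-1}$.

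\subsection{Comparison of levels}

\begin{lem}\label{value}
Let $\lambda=(\lambda',a)\in\N^{n-1}\times\N$, $v\in\pi^{\K_{n,\lambda}}$ and $k\in K_{n-1}$. Let $f\colon\oo^m\to Q_{\lambda'}$ be the restriction of $f_{\lambda'}k^{-1}$. If $W_v(t_\nu k)\neq0$ for some $\nu$, then the image of $f$ is isomorphic to $Q_\mu$ for a level $\mu\in\Lambda_m$ of $\sigma$.
\end{lem}
\begin{proof}
Let $g\in K_m$ satisfy $fg=f$. Then $f_{\lambda'}k^{-1}g=f_{\lambda'}k^{-1}$ on $\oo^{n-1}$, so $k^{-1}gk\in\K_{n-1,\lambda'}\subset\K_{n,\lambda}$. As $g$ commutes with $t_\nu$,
\[
\sigma(g)W_v(t_\nu k)=W_v(t_\nu k\cdot k^{-1}gk)=W_v(t_\nu k).
\]
Now apply Lemma \ref{mod} (2).
\end{proof}

We write $0^{h-1}$ for a string of $h-1$ zeros.

\begin{prop}\label{compare}
\begin{enumerate}
\item If $(\lambda',a)\in\N^{n-1}\times\N$ is a level of $\pi$, then $Q_\mu$ embeds in $Q_{\lambda'}$ for some level $\mu\in\Lambda_m$ of $\sigma$. In particular, $|\lambda'|\geq c_\sigma$.
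\item If $\mu\in\N^m$ is a level of $\sigma$, then $(\mu,0^{h-1},a)$ is a level of $\pi$ for all large $a$.
\end{enumerate}
\end{prop}
\begin{proof}
If $v\neq0$, then some $W_v(t_\nu k)$ is nonzero by Theorem \ref{Kir}. So (1) follows from Lemma \ref{value} and from \eqref{size} for $\sigma$.

We prove (2). As $a$ grows, the compact groups $\K_{n,(\mu,0^{h-1},a)}$ decrease, and their intersection is a compact open subgroup $J$ of $P$. An element of $R\cap J$ has $g\in\K_{m,\mu}$ and $u$ integral. It therefore fixes a given nonzero $v_0\in\sigma^{\K_{m,\mu}}$. Hence the formula $W(rj)=\tau(r)v_0$ defines a function on $RJ$, which we extend by zero to $P$. By Theorem \ref{Kir}, $W=W_v|_P$ for a nonzero $J$-fixed vector $v\in\pi$. The stabilizer of $v$ in $G_n$ is open, so by compactness it contains $\K_{n,(\mu,0^{h-1},a)}$ for large $a$.
\end{proof}

\subsection{Hecke eigenvectors}

\begin{prop}\label{inj}
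Let $\mu$ be a minimal level of $\sigma$, and let $\lambda=(\mu,0^{h-1},a)$ with $a>0$. If a nonzero $v\in\pi^{\K_{n,\lambda}}$ is an eigenvector of every $T_i$, then $\ell(v)\neq0$.
\end{prop}
\begin{proof}
First, we show that
\begin{equation}\label{support}
p\in P,\quad W_v(p)\neq0\quad\Longrightarrow\quad p\in B\K_{n,\lambda}.
\end{equation}
We may assume that $p=t_\nu k$ with $k\in K_{n-1}$. Put $\lambda'=(\mu,0^{h-1})$, so that $Q_{\lambda'}=Q_\mu$. The map $f\colon\oo^m\to Q_\mu$ of Lemma \ref{value} is surjective, by Lemma \ref{mod} (3) and the minimality of $\mu$. Hence $fg=f_\mu$ for some $g\in K_m$. By surjectivity again, there is an integral $m\times(h-1)$ matrix $b$ such that $-fb$ is the restriction of $f_{\lambda'}k^{-1}$ to the last $h-1$ coordinates. Then
\[
r=\begin{pmatrix}g&b\\0&1_{h-1}\end{pmatrix}\in R\cap K_{n-1}
\]
satisfies $f_{\lambda'}k^{-1}r=f_{\lambda'}$. Thus $k\in r\K_{n,\lambda}$, which proves \eqref{support}.

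Put $w(\nu)=W_v(t_\nu)$, so that $w(0)=\ell(v)$. By \eqref{support} and Theorem \ref{Kir}, $w$ is not identically zero. For $1\leq j\leq h-1$ and $y\in\oo$, the elementary matrix with entry $y$ at $(m+j,m+j+1)$ lies in $\K_{n,\lambda}$. This gives $w(\nu)=\psi(\varpi^{\nu_j-\nu_{j+1}}y)w(\nu)$. Hence $w(\nu)=0$ unless $\nu_1\geq\dots\geq\nu_{h-1}\geq0$.

Among the $\kappa$ with $w(\kappa)\neq0$ and $|\kappa|$ as small as possible, choose the lexicographically largest. We must show that $\kappa=0$. Suppose not. Let $i=\kappa_l>0$ be its last nonzero entry, and put $\nu=(\kappa_1,\dots,\kappa_{l-1},0,\dots,0)$. Then $w(\nu)=0$. Since $T_iv$ is a multiple of $v$, we get
\begin{equation}\label{hecke}
0=W_{T_iv}(t_\nu)=\sum_xW_v(t_\nu x),
\end{equation}
where $x$ runs over the cosets in the definition of $T_i$.

We determine which cosets contribute. For $\alpha\in\N^{h-1}$, let $\UU_\alpha$ be the set of upper triangular matrices in $M_h(\oo)$ with diagonal $(\varpi^{\alpha_1},\dots,\varpi^{\alpha_{h-1}},1)$. Suppose that $W_v(t_\nu x)\neq0$. Let $k$ be the identity matrix with its last row replaced by that of $x$. Then $k\in\K_{n,\lambda}$ because $a>0$, and $xk^{-1}\in P$. By \eqref{support}, we can therefore choose the representative $x$ in $B\cap X_\lambda$, say
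\[
x=\begin{pmatrix}g&b\\0&u\end{pmatrix}
=\begin{pmatrix}1_m&0\\0&u\end{pmatrix}\begin{pmatrix}g&b\\0&1_h\end{pmatrix},
\qquad u\in\UU_\alpha.
\]
As $t_\nu x\in Rt_{\nu+\alpha}$, we have $w(\nu+\alpha)\neq0$, and so $|\alpha|\geq i$ by the choice of $\kappa$. But $g$ is integral and $\det x\in\varpi^i\oo^\times$. Hence $|\alpha|=i$ and $g\in K_m$, so the second factor above lies in $\K_{n,\lambda}$.

Thus only the cosets of the matrices $\diag(1_m,u)$ with $u\in\UU_\alpha$ and $|\alpha|=i$ can contribute to \eqref{hecke}. All of these matrices lie in $X_\lambda$, and $u,u'$ give the same coset exactly when $u'\in u\,\UU_0$. The sets $u\,\UU_0\subset\UU_\alpha$ have equal volume for the additive Haar measure $du$ on the entries above the diagonal. So the contribution of $\alpha$ is a positive multiple of
\[
\int_{\UU_\alpha}W_v(t_\nu\,\diag(1_m,u))\,du
=w(\nu+\alpha)\prod_{j=1}^{h-1}\int_\oo\psi(\varpi^{\nu_j-\nu_{j+1}-\alpha_{j+1}}y)\,dy,
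\]
where $\alpha_h=0$. Therefore \eqref{hecke} becomes
\[
\sum_\alpha C_\alpha w(\nu+\alpha)=0,\qquad C_\alpha>0,
\]
where $\alpha\in\N^{h-1}$ is subject to $|\alpha|=i$ and $\alpha_{j+1}\leq\nu_j-\nu_{j+1}$ for $1\leq j\leq h-1$.

These conditions force $\alpha_j=0$ for $j>l$. They are satisfied by $\alpha=\kappa-\nu$, since $\kappa$ is non-increasing. Any other such $\alpha$ has a nonzero entry before the $l$-th. Then $\nu+\alpha>\kappa$ and $|\nu+\alpha|=|\kappa|$, so $w(\nu+\alpha)=0$. We are left with $w(\kappa)=0$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}
We now prove Theorems \ref{bound} and \ref{new} by induction on $n$. Both are trivial for $n=0$. For $n\geq1$, we keep the notation $\sigma=\pi^{(1)}\in\Irr(G_m)$ and $h=n-m\geq1$.

\begin{proof}[Proof of Theorem \ref{bound}]
The case $j=0$ is \eqref{size}. Let $j\geq1$. By Proposition \ref{compare} (1) and Lemma \ref{mod} (3), there is a level $\mu\in\Lambda_m$ of $\sigma$ with $(0^{h-1},\mu)\subset(\lambda_1,\dots,\lambda_{n-1})$. By the inductive hypothesis,
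\[
\sum_{1\leq k\leq n-j}\lambda_k\ \geq\sum_{1\leq k\leq m-(j-1)}\mu_k\ \geq\ c_{\sigma^{(j-1)}}=c_{\pi^{(j)}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
Put $\mu=\lambda_\sigma$. By definition, $|\mu|=c_\sigma$ and
\[
\lambda_\pi=(0^{h-1},\mu,c_\pi-c_\sigma).
\]
By the inductive hypothesis, $\mu\in\Lambda_m$ and $\dim\sigma^{\K_{m,\mu}}=1$. By \eqref{size}, the level $\mu$ of $\sigma$ is minimal.

By Proposition \ref{compare} (2), there is a least $a\geq0$ such that $\lambda=(\mu,0^{h-1},a)$ is a level of $\pi$. By Proposition \ref{compare} (1), the first $n-1$ entries of any level of $\pi$ have sum at least $c_\sigma=|\mu|$. So a level contained in $\lambda$ agrees with $\lambda$ in these entries, and then also in the last one by the choice of $a$. Thus $\lambda$ is a minimal level, and Theorem \ref{minimal} gives $a=c_\pi-c_\sigma$.

Exchanging the entries $\mu_j$ and $a$ of $\lambda$ produces another level. Applying Proposition \ref{compare} (1) to it, we get $|\mu|-\mu_j+a\geq|\mu|$, that is, $a\geq\mu_j$. Hence $\lambda_\pi\in\Lambda_n$. Since $\lambda_\pi$ is a permutation of the level $\lambda$, it remains to prove that $\dim\pi^{\K_{n,\lambda}}\leq1$.

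If $a=0$, then $\lambda=0$ and $\K_{n,\lambda}=K_n$, and this follows from the commutativity of the spherical Hecke algebra. Let $a>0$. By Theorem \ref{minimal}, every $T_i$ is a scalar on $\pi^{\K_{n,\lambda}}$. So $\ell$ is injective on this space by Proposition \ref{inj}. As $\K_{m,\mu}\subset\K_{n,\lambda}$, its image lies in the one-dimensional space $\sigma^{\K_{m,\mu}}$. This proves Theorem \ref{new}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
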